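# The Price of Negative Dependence in False Discovery Rate Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much must the Benjamini–Hochberg (BH) procedure be corrected when the p-values are negatively dependent? We consider a statistician who may use any procedure, possibly randomized, that rejects everything BH rejects at level $\alpha$. She minimizes the worst-case ratio of the false discovery rate (FDR) to $\alpha$. The best known bound on this ratio that is free of the number of hypotheses is $\log(1/\alpha)+3.18$. We determine the optimal ratio up to an additive constant. It is $\log\log(1/\alpha)$ under negative association, negative regression dependence or negative upper orthant dependence. It is $\frac12\log(1/\alpha)$ under negative lower orthant dependence, and it remains $\log(1/\alpha)$ when only the null p-values are constrained. The two improved bounds are attained by running BH at a random level, with a fallback when there are few discoveries. Under the first three assumptions, this procedure needs asymptotically no correction once the number of discoveries is roughly logarithmic in the inverse of the target FDR.

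## 1 Introduction

The procedure of Benjamini and Hochberg (1995) is the standard tool for controlling the FDR. Its guarantee holds for independent and for positively regression dependent p-values. For $m$ arbitrarily dependent p-values, its level must be divided by about $\log m$ (Benjamini and Yekutieli, 2001).

Many data sets exhibit negative dependence instead. Examples include multinomial counts, samples drawn without replacement and tournament scores. Chi, Ramdas and Wang (2022) showed that if the null p-values are negatively dependent, then BH at level $\alpha$ has FDR at most $\alpha(\log(1/\alpha)+3.18)$. They also showed that the logarithm is needed under their assumption, and left open whether the bound improves when *all* p-values, null and non-null, are negatively dependent.

We study this question for the best available procedure. What is the smallest FDR that one can guarantee while keeping every discovery of BH? And how does the answer depend on the notion of negative dependence?

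We adopt a minimax formulation. The statistician selects a procedure that contains BH at level $\alpha$, and nature selects a joint distribution from a given class. We call the resulting FDR, divided by $\alpha$, the *price* of the class. Our main result determines the price up to an additive constant for the standard nonparametric notions of negative dependence.

| Assumption | Imposed on | Earlier upper bound | Price |
|---|---|---|---|
| Negative lower orthant dependence | nulls only | $L+3.18$ | $L+O(1)$ |
| Negative lower orthant dependence | all p-values | $L+3.18$ | $\frac12L+O(1)$ |
| Negative upper orthant dependence | all p-values | $1+\log m$ | $\log L+O(1)$ |
| Negative association | all p-values | $L+3.18$ | $\log L+O(1)$ |
| Negative regression dependence | all p-values | $L+3.18$ | $\log L+O(1)$ |

**Table 1: The price of negative dependence.** Here $L=\log(1/\alpha)$. The upper bounds hold for every $m$, and the lower bounds for $m\ge\alpha^{-2}$.

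The upper bounds rest on a reduction that holds under any dependence (Theorem 2). The BH cutoff is the last crossing of a line by the empirical distribution function of the p-values. This crossing can be unstable when the *expected* distribution function stays close to the line over many scales. Nature cannot arrange this for many slopes at once. After the level is randomized, it therefore remains to control only two events, on which a count of p-values is far from its mean.

The lower bounds use instances described by two integers: the position of the smallest null p-value and the number of visible signals. They apply to every procedure (Theorem 5).

The analysis also shows where the correction is needed. For a target FDR $q\to0$, one procedure always contains BH at level $(1-o(1))q/\log\log(1/q)$. It also contains BH at level $(1-o(1))q$ whenever the latter makes at least $(\log(1/q))^{1+o(1)}$ discoveries. Both statements are optimal up to the $o(1)$ terms.

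The results have two limitations. First, Chi, Ramdas and Wang state their question for BH at a fixed level, whereas our improved bounds are for a randomized procedure and are not claimed for fixed-level BH. Second, our constants are large. The results identify the dependence on $\alpha$ but do not improve the numerical bound at levels such as $0.05$.

### 1.1 Literature review

The closest work is Chi, Ramdas and Wang (2022). Their bound uses the FDR-linking theorem of Su (2018), which depends only on the law of the null p-values. Su also showed that BH can incur a factor of order $\log(1/\alpha)$ when the non-null p-values are unrestricted. The first row of Table 1 extends this kind of tightness to all procedures that contain BH. Dwork, Su and Zhang (2021) showed, for independent nulls, that the logarithm disappears if outcomes with a single false discovery are discarded. Our Lemma 4 is a version of that observation.

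Later work under negative dependence starts from the same logarithmic bound. Fischer, Xu and Ramdas (2024) extend it to online testing, and Ramdas (2026) uses e-closure to enlarge the rejection set of the corrected BH procedure. To our knowledge, no earlier procedure achieves a ratio of smaller order than $\log(1/\alpha)$, uniformly in $m$, for any class in Table 1. A separate line of work studies BH under Gaussian dependence (Dobriban, 2026; Lei, 2026).

Xu and Ramdas (2023) use one uniform random variable to improve the Benjamini–Yekutieli procedure under arbitrary dependence. Our use of randomness is closer to the random thresholds that stabilize replicable algorithms (Impagliazzo, Lei, Pitassi and Sorrell, 2022). Lemma 1 is the harmonic-sum argument of Benjamini and Yekutieli (2001), in the form of Blanchard and Roquain (2008). Chernoff bounds under negative dependence are classical (Panconesi and Srinivasan, 1997).

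## 2 Problem formulation and approach overview

An *instance* consists of a law for $P=(P_1,\dots,P_m)\in[0,1]^m$ and a set of null indices. Each null p-value is uniform on $[0,1]$. A *procedure* $D$ maps $P$ and an independent random seed to a set of rejected indices. The false discovery proportion $\mathrm{FDP}$ is the fraction of rejected indices that are null, with $0/0=0$. We let $\mathrm{FDR}=\mathbb E[\mathrm{FDP}]$.

**The BH procedure.** For $x\ge0$, let
$$N(x)=\#\{i: mP_i\le x\},\qquad V(x)=\#\{i\text{ null}: mP_i\le x\},\qquad \mu(x)=\mathbb E N(x).$$
Note that $\mathbb EV(x)\le x$. At level $a$, the procedure $\mathrm{BH}_a$ rejects the indices with $mP_i\le X(a)$, where
$$X(a)=\max\{x\ge0: aN(x)\ge x\}.$$
The cutoff $X(a)$ is nondecreasing in $a$, and maximality gives $X(a)=aN(X(a))$.

**Classes of instances.** The vector $P$ is *negatively lower orthant dependent* if
$$\mathbb P(P_i\le t_i\text{ for all }i)\le\prod_i\mathbb P(P_i\le t_i)\qquad\text{for all }t\in\mathbb R^m.$$
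It is *negatively upper orthant dependent* if the same inequality holds for the events $\{P_i>t_i\}$. We denote these classes by $\mathcal C_{\rm lo}$ and $\mathcal C_{\rm up}$. The class $\mathcal C_{\rm null}$ imposes the lower orthant condition on the null p-values only.

The vector is *negatively associated* if $\operatorname{Cov}(f,g)\le0$ whenever $f$ and $g$ are bounded nondecreasing functions of disjoint sets of coordinates (Joag-Dev and Proschan, 1983). It is *negatively regression dependent* if, for every $i$, the conditional law of the other coordinates given $P_i=t$ is stochastically nonincreasing in $t$ (Block, Savits and Shaked, 1985). Each property implies both orthant conditions; see Chi, Ramdas and Wang (2022, Section 2). We write $\mathcal C_*$ for the instances that have both properties.

**Performance.** The price of a class $\mathcal C$ is
$$\Pi_m(\alpha,\mathcal C)=\inf_{D\supseteq \mathrm{BH}_\alpha}\ \sup_{\mathcal C}\ \frac{\mathrm{FDR}(D)}{\alpha}.$$
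The infimum is over procedures that always reject at least the indices rejected by $\mathrm{BH}_\alpha$.

**Theorem 1 (Price of negative dependence).** *Let $0<\alpha\le1/100$, $L=\log(1/\alpha)$ and $m\ge\alpha^{-2}$. Then:*

*(a) $L-1\le\Pi_m(\alpha,\mathcal C_{\rm null})\le L+3.18$.*

*(b) $\frac12L-1\le\Pi_m(\alpha,\mathcal C_{\rm lo})\le\frac12L+40$.*

*(c) $\log L-2\le\Pi_m(\alpha,\mathcal C)\le\log L+40$ for every class with $\mathcal C_*\subseteq\mathcal C\subseteq\mathcal C_{\rm up}$.*

*The upper bounds hold for every $m$.*

The upper bound in (a) is due to Chi, Ramdas and Wang (2022, Theorem 19). They prove $\mathrm{FDR}(\mathrm{BH}_\alpha)\le\alpha(L+3.18)$ whenever the nulls satisfy $\mathbb P(P_i\le t\text{ for all }i\in B)\le t^{|B|}$ for all $t$ and all sets $B$ of null indices. We prove the other five inequalities.

**Approach overview.** Section 3 defines the procedure and reduces its FDR to two deviation events. Section 4 bounds their contributions and obtains the upper bounds. Section 5 gives the lower bounds. Proofs for Sections 4 and 5 are in the appendix.

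**Notation.** Logarithms are natural. We write $\mathbb E[Y;E]=\mathbb E[Y\mathbf 1_E]$ and $y^+=\max\{y,0\}$.

## 3 Reduction to two deviation events

Fix $\varepsilon\in(0,1]$, $\gamma\in(0,1]$, $\kappa\ge1$ and $0<\alpha\le\gamma e^{-\varepsilon}$. Set
$$x_0=\gamma\kappa,\qquad h=\alpha(1+\varepsilon+\log\kappa).$$

**The random-level procedure.** Draw $\xi$ uniformly from $[0,1]$, independently of the data, and set $A=\gamma e^{-\varepsilon\xi}$. If $X(A)\ge x_0$, apply $\mathrm{BH}_A$. Otherwise, apply $\mathrm{BH}_\alpha$.

Since $A\ge\alpha$, this procedure contains $\mathrm{BH}_\alpha$. In Sections 3 and 4 and Appendix A, $\mathrm{FDP}$ and $\mathrm{FDR}$ refer to it.

For the analysis, fix $\delta\in(0,1]$ and define the tolerance $d(x)=\delta(x_0/x)^{1/6}$ for $x\ge x_0$. For each level $a\in[\gamma e^{-\varepsilon},\gamma]$, let
$$T_a=\{x\ge x_0: a\mu(x)\ge xe^{d(x)}\},\qquad U_a=\{x\ge x_0: a\mu(x)>xe^{-d(x)}\}.$$
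These sets are nonrandom and bounded, and $T_a\subseteq U_a$. Since $\mu$ is nondecreasing, $T_a$ has a maximum when it is nonempty. On $T_a$ the expected count is clearly above the BH line. At points $x\ge x_0$ outside $U_a$ it is clearly below. Define the *undershoot* and *overshoot* events
$$E_a^-=\{T_a\ne\emptyset,\ X(a)<\max T_a\},$$
$$E_a^+=\{X(a)\ge x_0,\ U_a\cap[X(a),\infty)=\emptyset\}.$$
Let $\mathcal G$ be the event that neither $E_A^-$ nor $E_A^+$ occurs.

**Theorem 2 (Reduction).** *Under any dependence,*
$$\mathbb E[\mathrm{FDP};\mathcal G]\le\max\{h,\gamma\}+\frac{14\gamma\delta}{\varepsilon},\tag{1}$$
$$\mathbb E[\mathrm{FDP};X(A)<x_0]\le h,\qquad \mathbb E[\mathrm{FDP};\mathcal G,\,X(A)\ge x_0]\le\gamma+\frac{12\gamma\delta}{\varepsilon}.\tag{2}$$

On $\mathcal G$, the harmonic sum of Benjamini and Yekutieli thus runs over about $\kappa$ ranks instead of $m$. The dependence class matters only through the value of $\kappa$ needed to control the two deviation events.

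### 3.1 Key ideas and proof of Theorem 2

We first bound the FDR at a fixed level by the logarithmic length of the range of possible cutoffs. We then show that any given point lies inside this range for only a small fraction of the levels.

**Lemma 1.** *Let $\mathrm{FDP}_a$ be the false discovery proportion of $\mathrm{BH}_a$. For $0<\ell\le u$,*
$$\mathbb E[\mathrm{FDP}_a;\ \ell\le X(a)\le u]\le a\big(1+\log(u/\ell)\big).$$

*Proof.* On this event,
$$\mathrm{FDP}_a=\frac{aV(X(a))}{X(a)}\le a\sum_{i\text{ null}}\frac{\mathbf 1\{mP_i\le u\}}{\max\{mP_i,\ell\}}.$$
Each null $mP_i$ has density at most $1/m$, so each summand has mean at most $(1+\log(u/\ell))/m$. ∎

**Step 1: a fixed level.** Condition on $A=a$. If $X(a)<x_0$, then
$$N(X(\alpha))\le N(X(a))=X(a)/a<e^\varepsilon\kappa.$$
Hence $X(\alpha)\in\{0\}\cup[\alpha,\alpha e^\varepsilon\kappa]$. By Lemma 1, the event $X(a)<x_0$ contributes at most $h$. This proves the first inequality in (2).

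If $U_a\ne\emptyset$, let $u_a=\sup U_a$. Let $\ell_a=\max T_a$ if $T_a\neq\emptyset$, and $\ell_a=x_0$ otherwise. There are three cases.

1. If $U_a=\emptyset$, then $X(a)<x_0$ on $\mathcal G$. The contribution of $\mathcal G$ is at most $h$.
2. If $T_a\ne\emptyset$, then $x_0\le\ell_a\le X(a)\le u_a$ on $\mathcal G$. The contribution is at most $\gamma(1+\log(u_a/\ell_a))$.
3. If $T_a=\emptyset\ne U_a$, then on $\mathcal G$ either $X(a)<x_0$ or $\ell_a\le X(a)\le u_a$. The contribution is at most $h+\gamma(1+\log(u_a/\ell_a))$.

**Step 2: averaging over the level.** Define $G(x)=\sup_{y\ge x}\mu(y)/y$, which does not depend on $a$. Call $x\ge x_0$ *critical for $a$* if
$$|\log(aG(x))|\le d(x).$$

Suppose that $[x,\infty)$ meets $U_a$ but not $T_a$. Since $d$ is decreasing, the first condition gives $aG(x)\ge e^{-d(x)}$ and the second gives $aG(x)\le e^{d(x)}$. So $x$ is critical. It follows that every $x\in(\ell_a,u_a)$ is critical in cases 2 and 3, and that $x_0$ is critical in case 3. In all three cases,
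$$\mathbb E[\mathrm{FDP};\mathcal G\mid A=a]\le\max\{h,\gamma\}+\gamma\mathbf 1\{x_0\text{ critical}\}+\gamma\int_{x_0}^\infty\mathbf 1\{x\text{ critical}\}\frac{dx}{x}.$$

Now $\log A$ is uniform on an interval of length $\varepsilon$. A given $x$ is therefore critical for $A$ with probability at most $2d(x)/\varepsilon$. Since $d(x_0)=\delta$ and $\int_{x_0}^\infty d(x)\,dx/x=6\delta$, averaging gives (1).

On $\mathcal G\cap\{X(A)\ge x_0\}$, the conditional contribution is at most $\gamma$ plus the integral term. This gives the second inequality in (2). ∎

## 4 Performance of the random-level procedure

### 4.1 Upper orthant dependence

Upper orthant dependence makes it exponentially unlikely that a count falls far below its mean, which controls undershoots. It gives no comparable bound on the upper tail. However, an overshoot matters only if nulls are rejected, and a small null p-value cannot increase the expected number of other small p-values. Together with the lower tail bound, this controls the contribution of overshoots.

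Define
$$\kappa_0(\gamma,\varepsilon)=2\cdot10^{13}\,\varepsilon^{-10}\log\frac{4\cdot10^5}{\varepsilon^5\gamma}.$$
We have not optimized these constants.

**Theorem 3.** *If $\kappa\ge\kappa_0(\gamma,\varepsilon)$, then for every $m$ and every instance in $\mathcal C_{\rm up}$,*
$$\mathrm{FDR}\le\max\{\alpha(1+\varepsilon+\log\kappa),\ \gamma\}+\varepsilon\gamma.$$

Take $\varepsilon=1$, $\gamma=e\alpha$ and $\kappa=2\cdot10^{13}(L+12)$. For $\alpha\le1/100$ we have $L\ge4.6$, so
$$\mathrm{FDR}/\alpha\le2+\log\kappa+e\le\log L+40.$$
This is the upper bound in Theorem 1(c).

The bound contains a maximum, rather than a sum, of its two main terms. This allows one procedure to perform well with both few and many discoveries.

**Corollary 1 (Control at a target level).** *Fix $q\in(0,1)$ and $\varepsilon\in(0,1/2)$. Set*
$$\gamma=\frac q{1+\varepsilon},\qquad\kappa=\kappa_0(\gamma,\varepsilon),\qquad\alpha=\frac{\gamma}{1+\varepsilon+\log\kappa}.$$
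*The random-level procedure has FDR at most $q$ on $\mathcal C_{\rm up}$ and always contains $\mathrm{BH}_\alpha$. It contains $\mathrm{BH}_{(1-2\varepsilon)q}$ whenever the latter makes at least $2\kappa$ rejections.*

With $\varepsilon=1/\log\log(1/q)$ and $q\to0$, these parameters satisfy
$$\alpha=(1+o(1))\frac{q}{\log\log(1/q)},\qquad\kappa=\big(\log(1/q)\big)^{1+o(1)}.\tag{3}$$

### 4.2 Lower orthant dependence

Under lower orthant dependence we use Chebyshev's inequality, so the deviation events have probability $O(1/\kappa)$. When the random level is used, a single false discovery costs at most $1/\kappa$. Additional false discoveries cost $O(\alpha)$ in expectation. Balancing $\kappa^{-2}$ against $\alpha$ leads to the factor $1/2$.

**Theorem 4.** *Let $\alpha\le1/100$, $\varepsilon=1$, $\gamma=e\alpha$ and $\kappa=300/\sqrt\alpha$. For every $m$ and every instance in $\mathcal C_{\rm lo}$,*
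$$\mathrm{FDR}\le\alpha\big(\tfrac12L+40\big).$$

This is the upper bound in Theorem 1(b).

## 5 Limits on the performance of any procedure

### 5.1 A family of hard instances

Fix positive integers $K\le1/\alpha$ and $n<m$. There are $n$ non-nulls and $m_0=m-n$ nulls. Let $\beta=\alpha m_0/m$. Nature selects the law of a pair
$$(J,S)\in\{1,\dots,K,\infty\}\times\{0,\dots,n\}$$
subject to $\mathbb P(J=k)=\beta$ for $k=1,\dots,K$.

Given $(J,S)$, each index receives a label $Z_i$. A uniformly random set of $S$ non-nulls receives the label $0$. An independent, uniformly random null $I$ receives the label $J$. All other labels are $\infty$. Given the labels, the p-values are drawn independently:

- if $Z_i=0$, then $P_i=0$;
- if $Z_i=k\in\{1,\dots,K\}$, then $P_i$ is uniform on $(\alpha(k-1)/m,\ \alpha k/m]$;
- if $Z_i=\infty$, then $P_i$ is uniform on $(\alpha K/m,\ 1]$.

Each null receives each finite positive label with probability $\beta/m_0=\alpha/m$. The null p-values are therefore exactly uniform.

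For an integer $r\ge1$, say that a procedure *contains $\mathrm{BH}_\alpha$ from rank $r$* if it contains $\mathrm{BH}_\alpha$ whenever the latter makes at least $r$ rejections. The case $r=1$ is ordinary containment.

**Lemma 2.** *Suppose that $D$ contains $\mathrm{BH}_\alpha$ from rank $r$. For some ordering of the indices in the instance above,*
$$\mathrm{FDR}(D)\ge\alpha\Big(1-\frac{3n}{m}\Big)\sum_{k=r}^K\frac{\mathbb P(S=k-1\mid J=k)}{k}.$$

Nature thus wants exactly $k-1$ visible signals when a null falls in cell $k$. Each dependence class limits the number of cells for which this can be arranged.

### 5.2 Lower bounds and their implications

**Theorem 5 (Lower bounds).** *Let $\alpha\le1/100$ and $m\ge\alpha^{-2}$. Every procedure $D$ that contains $\mathrm{BH}_\alpha$ satisfies*
$$\sup_{\mathcal C_{\rm null}}\mathrm{FDR}(D)\ge\alpha(L-1),\qquad\sup_{\mathcal C_{\rm lo}}\mathrm{FDR}(D)\ge\alpha\big(\tfrac12L-1\big).$$
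*Every procedure $D$ that contains $\mathrm{BH}_\alpha$ from rank $r$ satisfies*
$$\sup_{\mathcal C_*}\mathrm{FDR}(D)\ge\alpha\big(\log(L/r)-2\big).\tag{4}$$

Taking $r=1$ completes the proof of Theorem 1.

In the instance behind (4), the non-null p-values are independent and there are of order $L$ of them. Any prescribed number of them is visible with probability at least $\alpha$. Nature can therefore couple unusually low counts to the rare event that a null p-value is very small. This produces a harmonic sum with of order $L$ terms.

The bound (4) also shows that (3) is optimal. Let $q$ be small, and suppose that a procedure has FDR at most $q$ on $\mathcal C_*$ for all $m$. If it always contains $\mathrm{BH}_\alpha$, then
$$\alpha\le\frac{q}{\log\log(1/q)-2}.$$
If it contains even $\mathrm{BH}_{q/2}$ from rank $r$, then $r\ge e^{-4}\log(2/q)$.

## 6 Conclusion

We have determined, up to an additive constant, the smallest FDR inflation compatible with keeping all discoveries of BH under negative dependence. Extending the assumption from the nulls to all p-values halves the inflation under the lower orthant condition. Under the upper orthant condition, and hence under negative association or negative regression dependence, it reduces the inflation from $\log(1/\alpha)$ to $\log\log(1/\alpha)$.

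Two questions remain open here. One is whether a deterministic procedure can attain the doubly logarithmic price. The other is to find the best constants at conventional levels.

## Appendix A. Proofs and auxiliary results for Section 4

Under either orthant condition, the indicators $\mathbf 1\{mP_i\le x\}$ have nonpositive pairwise covariances. Suppressing the argument $x$, we obtain
$$\operatorname{Var}N\le\mu,\qquad\operatorname{Var}V\le x,\qquad\operatorname{Cov}(V,N)\le\mathbb EV,\qquad\mathbb E[V(V-1)]\le x^2.\tag{5}$$

For $\lambda\ge0$, write
$$e^{-\lambda N}=\prod_i\big(e^{-\lambda}+(1-e^{-\lambda})\mathbf 1\{mP_i>x\}\big).$$
All coefficients in the expansion of this product are nonnegative. On $\mathcal C_{\rm up}$, its mean is therefore at most the mean under independence, which is at most $e^{\mu(e^{-\lambda}-1)}\le e^{-\lambda\mu+\lambda^2\mu/2}$. Markov's inequality gives
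$$\mathbb P(N\le\mu-s)\le e^{-s^2/(2\mu)}\qquad\text{for }s>0,\text{ on }\mathcal C_{\rm up}.\tag{6}$$
The right side is read as zero if $\mu=0$.

Fix a level $a\in[\gamma e^{-\varepsilon},\gamma]$. For integers $j\ge0$, define
$$w_j=1+\frac{j\delta}{12},\qquad y_j=x_0w_j^6,\qquad\delta_j=d(y_j)=\frac\delta{w_j},\qquad k_j=\frac{y_j}a\ge\kappa w_j^6.$$
Let $N_j,V_j,\mu_j$ be the values of $N,V,\mu$ at $y_{j+1}$. Let $\mathcal J=\{j:y_{j+1}\notin U_a\}$, a nonrandom set.

**Lemma 3 (Deviations at fixed points).**

*(i) If $T_a\ne\emptyset$ and $x=\max T_a$, then $\mu(x)d(x)^2\ge\kappa\delta^2$. On $E_a^-$ we have $N(x)\le\mu(x)(1-d(x)/2)$.*

*(ii) For all $j$ we have $y_{j+1}\le e^{1/2}y_j$. For $j\in\mathcal J$ we have $\mu_j\le k_j(1-\delta_j/4)$.*

*(iii) On $E_a^+$ there is $j\in\mathcal J$ with $N_j\ge k_j$ and $\mathrm{FDP}_a\le V_j/k_j$.*

*Proof.* (i) We have $\mu(x)\ge x/\gamma$, so $\mu(x)d(x)^2\ge\kappa\delta^2(x/x_0)^{2/3}\ge\kappa\delta^2$. On $E_a^-$,
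$$N(x)<x/a\le\mu(x)e^{-d(x)}.$$
It remains to note that $e^{-z}\le1-z/2$ on $[0,1]$.

(ii) Since $w_{j+1}/w_j=1+\delta_j/12$, we have $y_{j+1}\le y_je^{\delta_j/2}$ and $\delta_{j+1}\ge\frac{12}{13}\delta_j$. For $j\in\mathcal J$,
$$a\mu_j\le y_{j+1}e^{-\delta_{j+1}}\le y_je^{-\delta_j/3}\le y_j(1-\delta_j/4).$$

(iii) Choose $j$ with $y_j\le X(a)<y_{j+1}$. The definition of $E_a^+$ gives $j\in\mathcal J$. Also $N_j\ge N(X(a))=X(a)/a\ge k_j$ and $V(X(a))\le V_j$. ∎

**Proof of Theorem 3.** Condition on $A=a$, and fix $\Lambda\ge3$.

*Step 1: undershoots.* Lemma 3(i) and (6) give $\mathbb P(E_a^-)\le e^{-\kappa\delta^2/8}$.

*Step 2: overshoots.* Fix $j\in\mathcal J$ and $s>0$. Since $V_j\le N_j$ and $\mu_j\le k_j$, we have $V_j(\mu_j-N_j)^+\le k_j^2/4$. Splitting according to whether $\mu_j-N_j\le s$, and using (5) and (6),
$$\begin{aligned}
\mathbb E[V_j(N_j-\mu_j)^+]&=\operatorname{Cov}(V_j,N_j)+\mathbb E[V_j(\mu_j-N_j)^+]\\
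&\le(1+s)\,\mathbb EV_j+\frac{k_j^2}{4}e^{-s^2/(2k_j)}.
\end{aligned}$$
By Lemma 3(ii), $N_j\ge k_j$ implies $N_j-\mu_j\ge k_j\delta_j/4$. Moreover, $\mathbb EV_j\le y_{j+1}\le e^{1/2}\gamma k_j$. Hence
$$\mathbb E\Big[\frac{V_j}{k_j};N_j\ge k_j\Big]\le\frac{4e^{1/2}\gamma(1+s)}{k_j\delta_j}+\frac{e^{-s^2/(2k_j)}}{\delta_j}.$$

Take $s=\sqrt{2k_j\Lambda w_j}$. Then $s\ge\sqrt6$, so $1+s\le2\sqrt{k_j\Lambda w_j}$. Also $e^{-\Lambda w_j}\le e^{-\Lambda}w_j^{-3}$, because $\Lambda(w_j-1)\ge3\log w_j$. Using $k_j\ge\kappa w_j^6$, the right side is at most
$$\frac{w_j^{-3/2}}{\delta}\Big(14\gamma\sqrt{\Lambda/\kappa}+e^{-\Lambda}\Big).$$
Integral comparison gives $\sum_jw_j^{-3/2}\le1+24/\delta\le25/\delta$. On $E_a^+$ the procedure applies $\mathrm{BH}_a$, so Lemma 3(iii) bounds the contribution of $E_a^+$ by
$$\frac{25}{\delta^2}\Big(14\gamma\sqrt{\Lambda/\kappa}+e^{-\Lambda}\Big).$$

*Step 3: choice of parameters.* Combining these bounds with (1),
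$$\mathrm{FDR}\le\max\{h,\gamma\}+\frac{14\gamma\delta}{\varepsilon}+e^{-\kappa\delta^2/8}+\frac{350\gamma}{\delta^2}\sqrt{\frac\Lambda\kappa}+\frac{25}{\delta^2}e^{-\Lambda}.$$
Take $\delta=\varepsilon^2/56$ and $\Lambda=\log(4\cdot10^5/(\varepsilon^5\gamma))$. By assumption, $\kappa\ge2\cdot10^{13}\varepsilon^{-10}\Lambda$, which also gives $\kappa\delta^2/8\ge\Lambda$. Each of the last four terms is then at most $\varepsilon\gamma/4$. ∎

**Proof of Corollary 1.** Since $\log\kappa>e$, we have $\alpha\le\gamma e^{-\varepsilon}$. Theorem 3 gives $\mathrm{FDR}\le(1+\varepsilon)\gamma=q$.

Next, $A\ge\gamma e^{-\varepsilon}\ge(1-2\varepsilon)q$. If $\mathrm{BH}_{(1-2\varepsilon)q}$ makes at least $2\kappa$ rejections, so does $\mathrm{BH}_A$. Then $X(A)\ge2\kappa\gamma e^{-\varepsilon}\ge x_0$, and the procedure applies $\mathrm{BH}_A$. ∎

**Lemma 4 (False discoveries beyond the first).** *Let $M=\sup_{x>0}(V(x)-1)^+/x$. If (5) holds, then $\mathbb EM\le6.5$.*

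*Proof.* For $x\in(2^{j-1},2^j]$, the ratio is at most $2^{1-j}(V(2^j)-1)^+$. For $j\le0$, use $(v-1)^+\le v(v-1)/2$ for integers $v\ge0$. For $j\ge1$, use $\mathbb EV(2^j)\le2^j$. This gives
$$M\le\sum_{j\le0}2^{-j}V(2^j)\big(V(2^j)-1\big)+2+\sum_{j\ge1}2^{1-j}\big(V(2^j)-\mathbb EV(2^j)\big)^+.$$
The positive part of a centered variable has mean at most half its standard deviation. By (5),
$$\mathbb EM\le\sum_{j\le0}2^j+2+\sum_{j\ge1}2^{-j/2}<6.5.\qquad∎$$

**Proof of Theorem 4.** By Lemma 3, (5) and Chebyshev's inequality, for every level $a$,
$$\mathbb P(E_a^-\cup E_a^+)\le\frac4{\kappa\delta^2}+\sum_{j\in\mathcal J}\frac{16}{k_j\delta_j^2}\le\frac{4+16\sum_jw_j^{-4}}{\kappa\delta^2}\le\frac{84}{\kappa\delta^3}.$$
The last step uses $\sum_jw_j^{-4}\le1+4/\delta$.

When $X(A)\ge x_0$,
$$\mathrm{FDP}=\frac{A\,V(X(A))}{X(A)}\le\gamma M+\frac1\kappa.$$
We use this bound on $\mathcal G^c\cap\{X(A)\ge x_0\}$ and (2) elsewhere. With Lemma 4 and $\varepsilon=1$,
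$$\mathrm{FDR}\le\alpha(2+\log\kappa)+\gamma(1+12\delta)+6.5\gamma+\frac{84}{\kappa^2\delta^3}.$$
Taking $\delta=1/10$ gives
$$\mathrm{FDR}/\alpha\le\tfrac12L+2+\log300+8.7e+1\le\tfrac12L+40.\qquad∎$$

## Appendix B. Proofs and auxiliary results for Section 5

**Proof of Lemma 2.** Permute the indices uniformly at random. Fix $r\le k\le K$ and consider the event $\{J=k,\ S=k-1\}$. The $k$ p-values with finite labels are at most $\alpha k/m$. They are rejected by $\mathrm{BH}_\alpha$, and hence by $D$. Exactly one of them is null.

Condition on this event, on the observed vector and on the seed of $D$. The other $m-k$ p-values were drawn independently from one distribution, whether null or not. Each of them is therefore null with conditional probability
$$\frac{m_0-1}{m-k}\ge\theta:=\frac{m_0-1}{m-1}.$$
If $D$ rejects $b$ of them, the conditional mean of its FDP is at least
$$\frac{1+\theta b}{k+b}\ge\theta\,\frac{1+b}{k+b}\ge\frac\theta k.$$
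The FDR, averaged over permutations, is thus at least
$$\theta\beta\sum_{k=r}^K\frac{\mathbb P(S=k-1\mid J=k)}{k}.$$
Some permutation attains at least this average, and $\theta\beta\ge\alpha(1-3n/m)$. ∎

**Lemma 5 (From labels to p-values).** *Negative lower orthant dependence, negative association and negative regression dependence each pass from the label vector $Z$ to $P$. The same holds for the null subvectors.*

*Proof.* Given $Z$, the p-values are independent. The law of $P_i$ depends only on $Z_i$ and is stochastically increasing in it.

For the first property, the conditional probability of a lower orthant is a product of nonnegative nonincreasing functions of the individual labels. Each such function is a nonnegative combination of indicators $\mathbf 1\{Z_i\le z\}$. Expanding the product gives the claim.

For the second, functions of disjoint sets of p-values are conditionally independent given $Z$. If they are nondecreasing, their conditional means are nondecreasing functions of disjoint sets of labels.

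For the third, $Z_i$ is a nondecreasing function of $P_i$. Given $Z_i$, the value of $P_i$ is independent of the other coordinates. Stochastic ordering of the other labels then carries over to the other p-values. ∎

**Proof of Theorem 5.** In each construction below, $K\le n\le1/\alpha$. Write $\Sigma$ for the sum in Lemma 2. Since $\Sigma\le1+L$ and $m\ge\alpha^{-2}$,
$$\mathrm{FDR}(D)/\alpha\ge\Sigma-3\alpha(1+L)\ge\Sigma-0.2.\tag{7}$$
All our classes are invariant under reordering. By Lemma 5, it suffices to check the dependence conditions on the labels.

*Step 1: the class $\mathcal C_{\rm null}$.* Take $n=K=\lfloor1/\alpha\rfloor$. Let $S=J-1$ when $J$ is finite, and $S=0$ otherwise. At most one null label is finite, so the null labels are negatively lower orthant dependent. With $r=1$,
$$\Sigma=\sum_{k=1}^K\frac1k\ge\log(K+1)\ge L.$$
The first bound follows from (7).

*Step 2: the class $\mathcal C_{\rm lo}$.* Take $K=\lfloor1/(2\sqrt\alpha)\rfloor$ and $n=2K$, so that $\beta K\le1/(4K)$. Let $S=J-1$ when $J$ is finite, and $S=K$ otherwise. Each non-null has label $0$ with probability
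$$p=\frac{\mathbb ES}{2K}\ge\frac{1-\beta K}{2}.$$

A lower orthant event of positive probability requires some $j$ specified non-nulls to have label $0$, and places a finite upper bound on at most one null label.

Suppose first that no null label is constrained. The cases $j\le1$ and $j>K$ are immediate. For $2\le j\le K$, since $S\le K$, the probability is at most
$$\prod_{i=0}^{j-1}\frac{K-i}{2K-i}\le2^{-j}\Big(1-\frac1{2K}\Big)^{j-1}\le2^{-j}(1-\beta K)^{2(j-1)}\le p^j.$$

Suppose next that one null label is constrained. Conditional on that constraint, $S\le K-1$. The conditional probability of the $j$ zero labels is then at most $((K-1)/(2K))^j\le p^j$.

The labels are therefore negatively lower orthant dependent. With $r=1$, we have $\Sigma\ge\log(K+1)\ge\frac12L-\log2$. The second bound follows from (7).

*Step 3: the class $\mathcal C_*$.* Take $K=\lfloor\log_4(1/(2\alpha))\rfloor$ and $n=2K$. Let $S$ be binomial with parameters $(n,1/2)$, with mass function $\varphi$ and distribution function $F$. The non-null labels are then independent. For $1\le k\le K$, set
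$$\mathbb P(J=k\mid S=s)=\frac{\beta\,\mathbf 1\{s\le k-1\}}{F(k-1)},\tag{8}$$
and put the remaining mass on $\infty$. This is a valid conditional law. Indeed, $F(0)=2^{-n}$ and $F(s)\ge n2^{-n}$ for $s\ge1$, so
$$\sum_{k=1}^K\frac{\beta}{F(k-1)}\le\alpha2^n\Big(1+\frac{K-1}{n}\Big)\le1.$$
We have $\mathbb P(J=k)=\beta$. Given $J=k$, the variable $S$ has the binomial law conditioned on $S\le k-1$.

By (8), $\mathbb P(J\le k\mid S=s)$ is nonincreasing in $s$. Using an independent uniform variable, we may therefore realize $J$ as a nondecreasing function of $S$. It is then a nonincreasing function of each non-null label.

*Negative association.* Let $f$ and $g$ be bounded nondecreasing functions of the labels in disjoint sets $B_f$ and $B_g$. Condition on $I$, which is independent of $J$ and of the non-null labels. By symmetry, suppose that $I\notin B_g$.

Then $g$ is a nondecreasing function of the non-null labels in $B_g$. These labels affect $f$ only through $J$, so the conditional mean of $f$ given them is nonincreasing. Harris's inequality (1960) states that a nondecreasing and a nonincreasing function of independent variables have nonpositive covariance. Thus $\operatorname{Cov}(f,g\mid I)\le0$.

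Next, let $f_0$ be the mean of $f$ with all null labels replaced by $\infty$. Then $\mathbb E[f\mid I]=f_0-u(I)$, where $u\ge0$ vanishes outside $B_f$. Likewise, $\mathbb E[g\mid I]=g_0-v(I)$, where $v\ge0$ vanishes outside $B_g$. Since $uv=0$,
$$\operatorname{Cov}\big(\mathbb E[f\mid I],\mathbb E[g\mid I]\big)=-\mathbb Eu(I)\,\mathbb Ev(I)\le0.$$
The law of total covariance gives $\operatorname{Cov}(f,g)\le0$.

*Negative regression dependence.* Raising a non-null label leaves the other non-null labels unchanged and can only lower $J$. This proves the condition for non-null indices.

Now fix a null $i$. Given $Z_i=k\le K$, all other null labels equal $\infty$. The set of zero labels is uniform given its size, and that size has the law of $S$ conditioned on $S\le k-1$. This law increases stochastically with $k$. Uniform subsets can be coupled to be nested, so the other labels decrease stochastically with $k$.

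Given $Z_i=\infty$, the set of zero labels is again uniform given its size. The mass function of that size is proportional to
$$\varphi(s)\Big(1-\frac{\mathbb P(J<\infty\mid S=s)}{m_0}\Big).$$
The second factor is nondecreasing in $s$. This law therefore dominates the binomial law, and hence each of the conditioned laws above. The other null labels are at most $\infty$. This proves the condition for null indices, so the instance belongs to $\mathcal C_*$.

*The value of $\Sigma$.* For $1\le i\le s<K$,
$$\frac{\varphi(i-1)}{\varphi(i)}=\frac{i}{n-i+1}\le\frac sK.$$
Summing a geometric series gives $\varphi(s)/F(s)\ge1-s/K$. For $r\le K$ it follows that
$$\Sigma\ge\sum_{k=r}^K\frac1k\Big(1-\frac{k-1}{K}\Big)\ge\log\frac{K+1}{r}-1.$$
The final bound also holds for $r>K$, since it is then negative. Finally, $L\ge\log100$ gives
$$K+1\ge\frac{L-\log2}{\log4}\ge e^{-1/2}L.$$
Hence $\Sigma\ge\log(L/r)-3/2$, and (4) follows from (7). ∎
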